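# One integral that extends metrics: a short proof of the Banakh–Bessaga theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Bessaga proved that metrics on a closed subset of a stratifiable space can be extended by a positive linear operator that preserves constants and is continuous for pointwise, uniform and compact convergence. Their operator is an infinite series of operators, each factoring through a space of step functions. We show that a single explicit integral suffices. Preservation of metrics, dominating metrics and uniformly dominating metrics then follows from one inequality.

## 1. Introduction

A $T_1$-space is *stratifiable* if to each open set $U$ one can assign open sets $U_1,U_2,\dots$ such that $\overline{U_n}\subset U$, $\bigcup_nU_n=U$, and $U_n\subset V_n$ whenever $U\subset V$. Metrizable spaces are stratifiable.

A metric $p$ on a topological [uniform] space $S$ is *[uniformly] dominating* if the identity $(S,p)\to S$ is [uniformly] continuous. It is *admissible* if it is continuous and dominating. As in the proofs of [3], the compact-open topology on a space of not necessarily continuous functions means the topology of uniform convergence on compact sets.

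We prove Theorems 1 and 2 of [3] in full.

**Theorem (Banakh–Bessaga).** *Let $X$ be a closed subset of a stratifiable space $Y$, with $|X|\ge2$. There is a positive linear extension operator $T:\mathbb R^{X\times X}\to\mathbb R^{Y\times Y}$ such that:*

**(a)** *$T$ preserves constant functions, bounded functions, continuous functions, pseudometrics and metrics;*

**(b)** *$T$ is continuous for each of the pointwise, uniform and compact-open topologies.*

*If $Y$ is a metrizable uniform space, $T$ can be chosen so that also:*

**(c)** *$T$ preserves dominating, uniformly dominating and admissible metrics;*

**(d)** *if $Y$ is complete, $T$ preserves complete continuous uniformly dominating metrics;*

**(e)** *if $Y$ is totally bounded and $\dim(Y\setminus X)<\infty$, $T$ preserves totally bounded pseudometrics.*

### Earlier proofs

Bessaga [4] posed the problem of extending metrics linearly and solved it in special cases. Banakh [1] and Pikhurko [10] settled it for metrizable compacta. Zarichnyi [12] gave a short proof using a space of measurable functions; see also [11], which uses a selection theorem and a series of operators. As noted in [3], the results of [1, 10, 12] do not give pointwise continuity.

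Banakh [2] proved (a), (b) and most of (c) using infinitely iterated "squeezed joins". The paper [3] simplifies and generalizes [2], and contains the simplest proof of the full theorem that I know. Following an idea of Pikhurko, both papers take $T=\sum 2^{-n}T_n$, where $T_n$ is built from a cover of mesh $2^{-n}$ and separates points at that scale. The paper [3] also gives three simpler operators $S,S_1,S_2$, but each misses the theorem: $S$ does not preserve metrics, $S_1$ does not preserve constants, and $S_2$ is not positive.

### What is new

Our operator is
$$Tp(y,z)=\int_0^1Ep\big(f_t(y),f_t(z)\big)\,dt .$$
Here $Ep$ is a crude extension of $p$ to $Y\times Y$ that ignores continuity along the boundary of $X$. The map $f_t:Y\to Y$ sends points close to $X$ into $X$ and leaves the other points *where they are*. Averaging over $t$ restores continuity.

In [3], the points far from $X$ are sent to an auxiliary discrete space. This forgets their exact position, and a series over all scales is needed to recover it. We keep these points, and define $Ep$ on them by mixing two values of $p$, with a fixed metric as the weight. Every pair of points is then separated at once.

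This removes the sequence of covers, the auxiliary spaces and the series of operators. The three case analyses in [3, Lemmas 4–6] are replaced by the single inequality (6) below. We also need no topology on step functions, and we prove the facts that [3] takes from Borges [5] in Lemma 1.

Several ingredients are borrowed. The cover in Lemma 1 is that of Dugundji [7] and Borges [5]. Integration along step functions goes back to Hartman and Mycielski [9], and its use for this problem to [12] and [3]. The cut-off in (2) and the first three lines of (3) are adapted from [3]. Multiples of a fixed pseudometric also occur in $S_1$ and $S_2$, but there they are added to the integral, which is why constants or positivity are lost.

### Facts used without proof

Every subspace of a stratifiable space is paracompact and Hausdorff [5, 6]. Thus Urysohn's lemma applies, and each open cover $(V_i)$ of such a subspace has a partition of unity $(\lambda_i)$ whose closed supports $\operatorname{supp}\lambda_i\subset V_i$ form a locally finite family [8, §5.1].

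If the subspace has covering dimension less than $k$, one can arrange that at most $k$ of the $\lambda_i$ are nonzero at each point (Dowker's theorem, [8, §7.2]). This is needed only for (e).

## 2. A Dugundji cover

Throughout, $Z=Y\setminus X$, and $a\ne b$ are fixed points of $X$.

**Lemma 1.** *There are a continuous metric $d\le1$ on $Y$, a continuous function $\varphi:Y\to[0,1]$ with $\varphi^{-1}(0)=X$, and an open cover $(V_x)_{x\in X}$ of $Z$ with the following property.*

**(D)** *For each $x_0\in X$ and each open $U\ni x_0$, some neighbourhood of $x_0$ meets only those $V_x$ with $x\in U$.*

*Proof.* If $Y$ is a metrizable uniform space, we always make the following choice. Let $d\le1$ be a metric generating the uniformity, and put
$$\varphi(y)=d(y,X),\qquad V_x=\{y: d(y,x)<2\varphi(y)\}.$$
Then (D) holds, because $y\in V_x$ implies $d(x,x_0)\le3d(y,x_0)$.

In the general case we may assume that $U_n$ increases with $n$, and we put $U_0=\emptyset$. For $x\in Y$, the set $B_n(x)=Y\setminus\overline{(Y\setminus\{x\})_n}$ is an open neighbourhood of $x$. If $x\notin U$, then $U_n\subset(Y\setminus\{x\})_n$. Hence
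$$B_n(x)\cap U_n\neq\emptyset\ \Longrightarrow\ x\in U.\tag{$*$}$$

*The metric.* Take partitions of unity $(\psi_{n,x})_{x\in Y}$ subordinate to $(B_n(x))_{x\in Y}$. Then
$$d(y,z)=\sum_{n\ge1}2^{-n-1}\sum_{x\in Y}|\psi_{n,x}(y)-\psi_{n,x}(z)|$$
is a continuous pseudometric, and $d\le 1$. Given $y\ne z$, choose disjoint open sets $U,U'$ and an $n$ with $y\in U_n$ and $z\in U'_n$. By $(*)$, no $B_n(x)$ contains both points, so $d(y,z)>0$.

*The cover.* Let $W_n=\bigcup_{x\in X}B_n(x)$. Choose continuous functions $\varphi_n:Y\to[0,1]$ equal to $0$ on $X$ and to $1$ off $W_n$. Put
$$\varphi=\sum_{n\ge1}2^{-n}\varphi_n,\qquad V_x=\bigcup_{n\ge0}\{y\in B_n(x):\varphi(y)>2^{-n-2}\}.$$
We have $W_0=Y$, and $W_n\cap Z_n=\emptyset$ by $(*)$. So for $y\in Z$ there is a largest $n$ with $y\in W_n$. Then $\varphi(y)\ge2^{-n-1}$, and $y$ lies in some $V_x$.

For (D), choose $j$ with $x_0\in U_j$, and take the neighbourhood $U_j\cap\{\varphi<2^{-j-2}\}$. If a point of it lies in $V_x$, then it lies in $B_n(x)\cap U_n$ for some $n>j$. So $x\in U$ by $(*)$. ∎

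Fix a partition of unity $(\lambda_x)_{x\in X}$ on $Z$ subordinate to $(V_x)$. If $\dim Z<\infty$, choose it with at most $k=\dim Z+1$ functions nonzero at each point. Define nonempty finite sets $A(y)\subset X$ by
$$A(y)=\{y\}\quad(y\in X),\qquad A(y)=\{x:y\in\operatorname{supp}\lambda_x\}\quad(y\in Z).$$
For every open $U\subset Y$,
$$A(y_0)\subset U\ \Longrightarrow\ A(y)\subset U\text{ for all $y$ near $y_0$}.\tag{1}$$
For $y_0\in X$ this follows from (D). For $y_0\in Z$, local finiteness gives $A(y)\subset A(y_0)$ near $y_0$.

## 3. The operator

Order $X$ linearly. For $y\in Z$, the intervals
$$I_x(y)=\Big[\sum_{x'<x}\lambda_{x'}(y),\ \sum_{x'\le x}\lambda_{x'}(y)\Big)$$
partition $[0,1)$. Only finitely many are nonempty, and their endpoints depend continuously on $y$. For $t\in[0,1)$ put
$$f_t(y)=\begin{cases}y&\text{if }y\in X\text{ or }t<\varphi(y),\\ x&\text{if }y\in Z,\ t\ge\varphi(y)\text{ and }t\in I_x(y).\end{cases}\tag{2}$$
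Thus $f_t(y)=y\in Z$ when $t<\varphi(y)$, and $f_t(y)\in A(y)$ when $t\ge\varphi(y)$.

The *break points* of $y$ are $\varphi(y)$ and, if $y\in Z$, the left endpoints of the nonempty $I_x(y)$. They are finite in number, and $t\mapsto f_t(y)$ is constant on any interval that contains none of them.

For $p\in\mathbb R^{X\times X}$ define
$$Ep(y,z)=\begin{cases}p(y,z)&y,z\in X,\\ \tfrac12\big(p(y,a)+p(y,b)\big)&y\in X,\ z\in Z,\\ \tfrac12\big(p(a,z)+p(b,z)\big)&y\in Z,\ z\in X,\\ d(y,z)\,p(a,b)+\big(1-d(y,z)\big)\,p(a,a)&y,z\in Z,\end{cases}\tag{3}$$
and
$$Tp(y,z)=\int_0^1Ep\big(f_t(y),f_t(z)\big)\,dt.\tag{4}$$
The integrand is a step function, so the integral exists for every $p$.

## 4. Proof of the theorem

Each value of $Ep$ is a convex combination of values of $p$, with coefficients independent of $p$. Each $f_t$ fixes $X$ pointwise. Hence $T$ is a positive linear extension operator that preserves constants.

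### Step 1. Bounded functions and the three topologies

For $K\subset Y$ let $K^*=\{a,b\}\cup\bigcup_{y\in K}A(y)$. By (2) and (3),
$$\big|Ep(f_t(y),f_t(z))\big|\le\sup_{K^*\times K^*}|p|\qquad(y,z\in K,\ 0\le t<1).\tag{5}$$
The same bound therefore holds for $|Tp|$ on $K\times K$.

Taking $K=Y$ shows that $T$ preserves bounded functions and is continuous for uniform convergence. If $K$ is finite, so is $K^*$, which gives pointwise continuity.

If $K$ is compact, so is $K^*$. Indeed, given an open cover of $K^*$ and a point $y_0\in K$, finitely many members cover $A(y_0)$. By (1) they cover $A(y)$ for all $y$ in a neighbourhood of $y_0$, and finitely many such neighbourhoods cover $K$. This proves (b).

### Step 2. Continuous functions

Suppose that $t_0$ is not a break point of $y_0$. For $(t,y)$ near $(t_0,y_0)$:

- if $t_0<\varphi(y_0)$, then $f_t(y)=y\in Z$;
- if $t_0>\varphi(y_0)>0$, then $f_t(y)$ is a constant $x\in X$, since $t_0$ is interior to some $I_x(y_0)$;
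- if $t_0>\varphi(y_0)=0$, then $f_t(y)\in A(y)\subset X$, so $f_t(y)$ tends to $y_0$ by (1).

In each case, $(t,y)\mapsto f_t(y)$ is continuous at $(t_0,y_0)$ and locally stays in one of the sets $X,Z$.

Let $p$ be continuous, and fix $y_0,z_0\in Y$. The function $Ep$ is continuous on each of the four pieces in (3). So the integrand $F(t,y,z)$ of (4) is continuous at $(t_0,y_0,z_0)$ unless $t_0$ is a break point of $y_0$ or $z_0$.

The finite set $\{y_0,z_0\}^*$ has a neighbourhood $U$ in $X$ such that $|p|$ is bounded on $U\times U$, say by $M$. By (1) and (5), $|F(t,y,z)|\le M$ for all $t$ and all $(y,z)$ near $(y_0,z_0)$.

Given $\varepsilon>0$, choose a compact set $J\subset[0,1)$ of measure greater than $1-\varepsilon$ that avoids the break points of $y_0$ and $z_0$. By compactness, for $(y,z)$ near $(y_0,z_0)$ we have $|F(t,y,z)-F(t,y_0,z_0)|<\varepsilon$ for all $t\in J$. Hence
$$|Tp(y,z)-Tp(y_0,z_0)|\le\varepsilon+2M\varepsilon,$$
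and $Tp$ is continuous.

### Step 3. Pseudometrics

Let $p$ be a pseudometric. Put $c=p(a,b)$ and $h(x)=\frac12(p(x,a)+p(x,b))$. The function $Ep$ is symmetric, and it restricts to the pseudometrics $p$ on $X$ and $cd$ on $Z$.

A triangle meeting both $X$ and $Z$ has sides $p(x,x'),h(x),h(x')$ or $h(x),h(x),c\,d(z,z')$. Its triangle inequalities hold because
$$|h(x)-h(x')|\le p(x,x')\le h(x)+h(x'),\qquad c\,d(z,z')\le c\le2h(x).$$
So $Ep$ is a pseudometric, and by (4) so is $Tp$.

### Step 4. Metrics

Let $p$ be a metric, so that $c>0$. Given $y,z\in Y$, put $m=\max\{\varphi(y),\varphi(z)\}$, and let $(y',z')$ minimize $p$ on $A(y)\times A(z)$. Then
$$\boxed{\,Tp(y,z)\ \ge\ \tfrac c2\,m\,d(y,z)+(1-m)\,p(y',z').\,}\tag{6}$$
Indeed, for $t<m$ at least one of $f_t(y),f_t(z)$ lies in $Z$. If both do, the integrand is $c\,d(y,z)$. If only one does, the integrand is a value of $h$, hence at least $c/2\ge\frac c2d(y,z)$. For $t\ge m$, the pair $(f_t(y),f_t(z))$ lies in $A(y)\times A(z)$. This proves (6).

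Now let $y\ne z$. If $m>0$, then $Tp(y,z)>0$ by (6). If $m=0$, then $Tp(y,z)=p(y,z)>0$. This completes (a).

### Step 5. Domination and completeness

For the rest of the proof, $Y$ is a metrizable uniform space. Our choice of $V_x$ gives
$$d(y,x)\le2\varphi(y)\qquad\text{for }x\in A(y).\tag{7}$$

Let $p$ be a metric, and suppose that $Tp(y_n,z_n)\to0$ while $d(y_n,z_n)\ge\varepsilon>0$. Inequality (6) gives first $m_n\to0$, and then $p(y_n',z_n')\to0$. But (7) gives
$$d(y'_n,z'_n)\ge\varepsilon-4m_n\to\varepsilon.$$
So $p$ is not uniformly dominating.

If moreover $z_n=z$ is constant, then $\varphi(z)\le m_n\to0$. Hence $z\in X$ and $z'_n=z$, so $p$ is not even dominating.

By contraposition, $T$ preserves both kinds of domination. Together with Step 2, this proves (c).

For (d), let $p$ be continuous and uniformly dominating. A $Tp$-Cauchy sequence is $d$-Cauchy by (c), so it converges in $Y$. It then converges for the continuous metric $Tp$.

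### Step 6. Total boundedness

Under the hypotheses of (e), each point has at most $k+1$ break points. Let $p$ be a totally bounded pseudometric. Then $Ep$ is totally bounded on $X$ and on $Z$, hence on $Y$. Let $M=\sup Ep<\infty$.

Given $\varepsilon>0$, partition $Y$ into finitely many cells of $Ep$-diameter at most $\varepsilon$, and choose an integer $N>(2k+2)M/\varepsilon$. Label each $y$ by the list of cells containing $f_{j/N}(y)$ for $j=0,\dots,N-1$. There are finitely many labels.

Suppose $y$ and $z$ have the same label. The integrand of (4) is then at most $\varepsilon$ on each interval $[j/N,(j+1)/N)$ that contains no break point of $y$ or $z$. At most $2k+2$ intervals remain, so
$$Tp(y,z)\le\varepsilon+(2k+2)M/N<2\varepsilon .$$
This proves (e), and with it the theorem. ∎

## 5. Two complements

The same operator satisfies a stronger form of (d), in which uniform domination is not required. Banakh [2, Theorem 3.1] obtains an operator with this property when $X$ is compact.

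**Proposition 2.** *If $Y$ is a complete metrizable uniform space, then $T$ preserves complete admissible metrics.*

*Proof.* Let $p$ be complete and admissible, and let $(y_n)$ be $Tp$-Cauchy. Since $Tp$ is admissible, it suffices to find a subsequence converging in $Y$. So assume that $\varphi(y_n)\to s$ and $\sum_nTp(y_n,y_{n+1})<\infty$. By monotone convergence, $(f_t(y_n))_n$ is $Ep$-Cauchy for almost every $t$.

If $s>0$, take such a $t<s$. Eventually $f_t(y_n)=y_n\in Z$, so $(y_n)$ is $d$-Cauchy and converges.

If $s=0$, take such a $t>0$. Eventually $f_t(y_n)\in A(y_n)$, so $(f_t(y_n))$ is eventually $p$-Cauchy and converges to some $x\in X$. By (7), $y_n\to x$. ∎

The equivariant theorem of [3] follows by the averaging argument given there, which we include for completeness.

**Corollary 3** ([3, Theorem 3]). *Let a compact group $G$ act continuously on $Y$, leaving the closed set $X$ invariant. There is a positive linear extension operator from the continuous invariant functions on $X\times X$ to those on $Y\times Y$. It preserves constants, bounded functions, pseudometrics, metrics and, for metrizable $Y$, admissible metrics. It is continuous for the compact-open topology, and for the pointwise topology if $G$ is finite.*

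*Proof.* Put $T^Gp(y,z)=\int_GTp(gy,gz)\,dg$, using normalized Haar measure. This function is invariant, extends $p$, and is continuous because $G$ is compact. Continuity of the operator follows from (5), with $GK$ in place of $K$.

Of the remaining claims, only admissibility is not immediate. Let $p$ be admissible, and suppose $T^Gp(y_n,y)\to0$. Every subsequence has a further subsequence along which $Tp(gy_n,gy)\to0$ for almost every $g$. Fixing one such $g$ gives $gy_n\to gy$, and hence $y_n\to y$, along it. So the whole sequence converges to $y$. ∎
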